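\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Po}{\mathcal{P}^{\circ}}
\newcommand{\Cone}{\mathcal{C}^{1}(\overline{\Omega})}

\begin{document}

\title{Explicit sub- and supersolutions for a sublinear indefinite Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $a$ be a sign-changing weight with negative mean on a smooth bounded domain. Kaufmann, Ramos Quoirin and Umezu showed by a Lyapunov--Schmidt reduction that, for $q<1$ near $1$, the Neumann problem for $-\Delta u=a(x)u^{q}$ has exactly one solution that is positive up to the boundary. They also proved its stability and found its profile as $q\to1^{-}$. We give a short, elementary proof of their whole theorem. One explicit function, convex to the left of $1$ and concave to the right, turns two multiples of the principal eigenfunction into an ordered pair of sub- and supersolutions. This pair gives both existence and the bounds needed to pass to the limit, and it makes the range of $q$ explicit. Uniqueness and stability each follow by completing a square.
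\end{abstract}

\section{Introduction}

Let $0<q<1$, and let $\nu$ denote the exterior unit normal of a smooth bounded domain $\Omega\subset\mathbb{R}^{N}$, $N\geq1$. This note deals with the problem
\[
\left\{
\begin{array}{lll}
-\Delta u=a(x)u^{q} & \mathrm{in} & \Omega,\\
\frac{\partial u}{\partial\nu}=0 & \mathrm{on} & \partial\Omega.
\end{array}
\right. \leqno{(P_{a,q})}
\]
The weight belongs to $L^{r}(\Omega)$ for some $r>N$, and the standing hypothesis is
\[
a\text{ changes sign and }\int_{\Omega}a<0. \leqno{(H_0)}
\]
A \textit{solution} is a nonnegative element of
\[
X:=\Big\{u\in W^{2,r}(\Omega):\frac{\partial u}{\partial\nu}=0\text{ on }\partial\Omega\Big\}\subset\Cone
\]
satisfying the equation a.e. Nontrivial solutions may vanish on open sets, and the difficulty is to find one in
\[
\Po:=\{u\in\Cone:u>0\text{ on }\overline{\Omega}\}.
\]

For H\"older continuous weights, Bandle, Pozio and Tesei \cite{BPT} obtained a nontrivial solution and proved that $\Po$ contains at most one solution. Kaufmann, Ramos Quoirin and Umezu found a solution in $\Po$ for $q$ near $1$, first under a condition on the set where $a>0$ \cite{KRU17}, and then under $(H_0)$ alone \cite{KRU}.

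The latter result is stated in terms of the first positive eigenvalue $\mu_{1}(a)$ of
\[
-\Delta\phi=\mu a(x)\phi,\qquad\phi\in X. \leqno{(E_{\mu,a})}
\]
As in \cite{KRU}, we take from the linear theory that under $(H_0)$ this eigenvalue exists, is simple, and has an eigenfunction $\phi_{1}\in\Po$. We normalize $\int_{\Omega}\phi_{1}^{2}=1$. Since $a\not\equiv0$, the function $\phi_1$ is not constant, so $\mu_{1}(a)\int_{\Omega}a\phi_{1}^{2}=\int_{\Omega}|\nabla\phi_{1}|^{2}>0$. We may therefore put
\begin{equation}\label{tstar}
t_{\ast}:=\exp\left[-\frac{\int_{\Omega}a\phi_{1}^{2}\log\phi_{1}}{\int_{\Omega}a\phi_{1}^{2}}\right].
\end{equation}

\setcounter{theorem}{-1}
\begin{theorem}[{Kaufmann--Ramos Quoirin--Umezu \cite[Theorem 1.1]{KRU}}]\label{old}
Under $(H_0)$ there is $q_{0}=q_0(a)\in(0,1)$ with the following properties. For each $q\in(q_{0},1)$, exactly one solution $u_{q}$ of $(P_{a,q})$ lies in $\Po$. This solution is asymptotically stable, and
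\begin{equation}\label{limit}
\mu_{1}(a)^{\frac{1}{1-q}}u_{q}\to t_{\ast}\phi_{1}\quad\text{in }\Cone\text{ as }q\to1^{-}.
\end{equation}
In particular, as $q\to1^{-}$:
\begin{enumerate}
\item $u_{q}\to t_{\ast}\phi_{1}$ in $\Cone$ when $\mu_{1}(a)=1$;
\item $u_{q}\to0$ in $\Cone$ when $\mu_{1}(a)>1$;
\item $\min_{\overline{\Omega}}u_{q}\to\infty$ when $\mu_{1}(a)<1$.
\end{enumerate}
\end{theorem}

Here a solution $u\in\Po$ is called \textit{asymptotically stable} when the linearized problem
\begin{equation}\label{lin}
-\Delta\varphi=qa(x)u^{q-1}\varphi+\gamma\varphi,\qquad\varphi\in X,
\end{equation}
has a positive first eigenvalue.

The proof in \cite{KRU} treats $q$ as a bifurcation parameter. It performs a Lyapunov--Schmidt reduction, factors the reduced equation using analyticity, and computes a mixed second derivative in order to apply the implicit function theorem again. Stability is obtained by differentiating the first eigenvalue along the branch, and uniqueness is referred to \cite{BPT}. The same authors later gave a variational treatment, for bounded weights and the $p$-Laplacian \cite{KRUmin}; see also the survey \cite{KRUsur}. There the ground state is shown to be positive by a compactness and contradiction argument, which does not identify the limit \eqref{limit}. Neither method gives a value for $q_{0}$.

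Our aim is to prove all of Theorem \ref{old} directly. The argument also makes it quantitative. Write
\[
m:=\min_{\overline{\Omega}}\phi_{1},\qquad M:=\max_{\overline{\Omega}}\phi_{1},\qquad\omega:=\log\frac{M}{m}>0.
\]

\begin{theorem}\label{main}
Assume $(H_0)$. All the conclusions of Theorem \ref{old} hold with
\[
q_{0}:=\frac{\omega}{1+\omega}.
\]
In addition, for $q_{0}<q<1$,
\begin{equation}\label{bounds}
q+(1-q)\log\frac{\phi_{1}}{M}\ \leq\ \mu_{1}(a)\,u_{q}^{1-q}\ \leq\ q+(1-q)\log\frac{\phi_{1}}{m}\quad\text{on }\overline{\Omega}.
\end{equation}
\end{theorem}

The idea is to look for sub- and supersolutions of the form $f(c\phi_{1})$. If $\mu_1(a)=1$ and $sf'(s)=f(s)^{q}$, the terms containing $a$ cancel, and the sign of what remains is decided by $f''$. Such an $f$ has a single inflection point. Placing the range of $c\phi_{1}$ to its left gives a subsolution, and placing it to its right gives a larger supersolution.

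No result on the nonlinear problem is quoted in the proof. Apart from the properties of $\mu_{1}(a)$ and $\phi_{1}$ recalled above, we use only Schauder's fixed point theorem, the compactness of the embedding $X\subset\Cone$, and the fact that $-\Delta+1:X\to L^{r}(\Omega)$ is an isomorphism \cite[Section 2.4]{Gr}. By the last two facts,
\[
K:=(-\Delta+1)^{-1}:L^{r}(\Omega)\to\Cone\quad\text{is compact.}
\]

\begin{remark}
The pair constructed in Lemma \ref{pair}, and hence the value of $q_{0}$ and the bounds \eqref{bounds}, appear to be new. We owe the following to earlier work.
\begin{enumerate}
\item The unknown $u^{1-q}$ is used in \cite{BPT} to prove uniqueness. For the Dirichlet problem, Hern\'andez, Mancebo and Vega \cite{HMV} use the subsolution $[(1-q)z]^{1/(1-q)}$, assuming that the solution of $-\Delta z=a$, $z|_{\partial\Omega}=0$, is positive (see the account in \cite{KRUsur}). In our construction $\log\phi_{1}$, plus a constant, takes the place of $z$. In \cite[Section 4]{KRU}, a convex power of a solution for one exponent serves as a subsolution for larger exponents.
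\item We identify $t_{\ast}$ by testing the equation with $\phi_{1}$. This is a known device: see Ercole \cite{Er}, who treats the Dirichlet problem with constant weight and credits it to Dancer, Du and Ma \cite{DDM}.
\item Identity \eqref{square} below is a version, with remainder, of the generalized Picone inequality of Brasco and Franzina \cite[Proposition 2.9]{BF}. That inequality was applied to uniqueness for indefinite weights in \cite{KRUmin}.
\item As noted in \cite{KRU}, stability for every $q\in(0,1)$ is essentially due to Brown and Hess \cite{BH}. We derive it from the classical Picone identity.
\end{enumerate}
\end{remark}

Section \ref{sec:sub} contains the construction of $u_{q}$ and the passage to the limit. Uniqueness and stability are treated in Section \ref{sec:uniq}, and Section \ref{sec:proof} concludes by a rescaling.

\section{Sub- and supersolutions}\label{sec:sub}

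In this section $(H_0)$ holds, $\mu_{1}(a)=1$, and $\frac{\omega}{1+\omega}<q<1$. The lower bound on $q$ says that $q-(1-q)\omega>0$. Hence
\[
f(s)=f_{q}(s):=\big(q+(1-q)\log s\big)^{\frac{1}{1-q}}
\]
is smooth, positive and increasing on $[e^{-\omega},e^{\omega}]$.

\begin{lemma}\label{pair}
The functions $\underline{u}:=f(\phi_{1}/M)$ and $\overline{u}:=f(\phi_{1}/m)$ belong to $X$ and satisfy
\begin{gather}
0<f(e^{-\omega})\leq\underline{u}\leq f(1)\leq\overline{u}\leq f(e^{\omega})\quad\text{on }\overline{\Omega},\label{order}\\
-\Delta\underline{u}\leq a\underline{u}^{q}\quad\text{and}\quad-\Delta\overline{u}\geq a\overline{u}^{q}\quad\text{a.e. in }\Omega.\label{subsuper}
\end{gather}
\end{lemma}

\noindent\textbf{Proof.} We have $e^{-\omega}\leq\phi_{1}/M\leq1\leq\phi_{1}/m\leq e^{\omega}$, which gives \eqref{order}. Differentiation shows that
\[
sf'(s)=f(s)^{q},\qquad s^{2}f''(s)=qf(s)^{2q-1}-f(s)^{q}=-(1-q)f(s)^{2q-1}\log s.
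\]
Thus $f''(s)\geq0$ for $s\leq1$, and $f''(s)\leq0$ for $s\geq1$. Let $\psi$ be $\phi_{1}/M$ or $\phi_{1}/m$, so that $-\Delta\psi=a\psi$. By the chain rule, $f(\psi)\in X$ and
\[
-\Delta f(\psi)=a\psi f'(\psi)-f''(\psi)|\nabla\psi|^{2}=af(\psi)^{q}-f''(\psi)|\nabla\psi|^{2}.
\]
This proves \eqref{subsuper}. $\blacksquare$

\begin{proposition}\label{exist}
$(P_{a,q})$ has a solution $u_{q}\in\Po$ with $\underline{u}\leq u_{q}\leq\overline{u}$. Moreover, $u_{q}\to t_{\ast}\phi_{1}$ in $\Cone$ as $q\to1^{-}$.
\end{proposition}

\noindent\textbf{Proof.} \textit{Existence.} We include the usual truncation argument, since $a$ may be unbounded. Put $Tw:=\min\{\max\{w,\underline{u}\},\overline{u}\}$. The map $w\mapsto K\big(a(Tw)^{q}+Tw\big)$ is continuous from $\mathcal{C}(\overline{\Omega})$ into itself and has relatively compact range. By Schauder's theorem it has a fixed point $u$, so that $u\in X$ and
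\[
-\Delta u+u=a(Tu)^{q}+Tu.
\]
Let $z:=\underline{u}-u$. On the set $\{z>0\}$ we have $Tu=\underline{u}$, and so $-\Delta z+z\leq0$ a.e. there, by \eqref{subsuper}. Testing with $z^{+}:=\max\{z,0\}$ gives
\[
\int_{\Omega}\big(|\nabla z^{+}|^{2}+(z^{+})^{2}\big)\leq0,
\]
that is, $u\geq\underline{u}$. The choice $z:=u-\overline{u}$ gives $u\leq\overline{u}$ in the same way. Hence $Tu=u$, and $u_{q}:=u$ is the required solution.

\textit{Limit.} For fixed $s$ we have $f_{q}(s)\to s/e$ as $q\to1^{-}$. By \eqref{order}, for $q$ near $1$ all the $u_{q}$ take values in one compact interval $J\subset(0,\infty)$. Since $u_{q}=K(au_{q}^{q}+u_{q})$, every sequence $q_{n}\to1^{-}$ has a subsequence along which $u_{q_{n}}$ converges in $\Cone$. The limit $u$ is positive and satisfies $u=K(au+u)$, i.e. $u\in X$ and $-\Delta u=au$. By simplicity, $u=t\phi_{1}$ for some $t>0$.

To find $t$, note that $\int_{\Omega}a\phi_{1}u_{q}^{q}=\int_{\Omega}\nabla u_{q}\cdot\nabla\phi_{1}=\int_{\Omega}a\phi_{1}u_{q}$, whence
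\[
\int_{\Omega}a\phi_{1}\,\frac{u_{q}^{q}-u_{q}}{q-1}=0.
\]
As $q\to1$, the quotient $(s^{q}-s)/(q-1)$ tends to $s\log s$ uniformly on $J$. Therefore $\int_{\Omega}a\phi_{1}^{2}\log(t\phi_{1})=0$, which by \eqref{tstar} means $t=t_{\ast}$. The limit is the same for all subsequences, so the whole family converges. $\blacksquare$

\section{Uniqueness and stability}\label{sec:uniq}

Here $q\in(0,1)$ is arbitrary, and we only need $a\not\equiv0$. This ensures that no solution in $\Po$ is constant.

\begin{proposition}\label{unique}
Any two solutions $u,v\in\Po$ of $(P_{a,q})$ coincide.
\end{proposition}

\noindent\textbf{Proof.} Label them so that $\int_{\Omega}|\nabla u|^{2}\leq\int_{\Omega}|\nabla v|^{2}$, and put $s:=v/u$. Since $\nabla(v^{1+q}u^{-q})=(1+q)s^{q}\nabla v-qs^{1+q}\nabla u$, completing the square gives
\begin{equation}\label{square}
\begin{split}
(1-q)|\nabla u|^{2}+(1+q)|\nabla v|^{2}&-2\nabla u\cdot\nabla(v^{1+q}u^{-q})\\
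&=(1+q)|\nabla v-s^{q}\nabla u|^{2}+h(s)|\nabla u|^{2},
\end{split}
\end{equation}
where $h(s):=1-q+2qs^{1+q}-(1+q)s^{2q}$. From $h(1)=0$ and $h'(s)=2q(1+q)s^{2q-1}(s^{1-q}-1)$ we see that $h>0$ on $[0,\infty)\setminus\{1\}$.

By the equations for $u$ and $v$,
\[
\int_{\Omega}\nabla u\cdot\nabla(v^{1+q}u^{-q})=\int_{\Omega}av^{1+q}=\int_{\Omega}|\nabla v|^{2}.
\]
So the left-hand side of \eqref{square} has integral $(1-q)\int_{\Omega}(|\nabla u|^{2}-|\nabla v|^{2})\leq0$, and both terms on the right vanish identically. Thus $\nabla v=s^{q}\nabla u$, and $s=1$ wherever $\nabla u\neq0$. It follows that $\nabla v=\nabla u$ in $\Omega$. The constant $v-u$ vanishes at any point where $\nabla u\neq0$, so $v=u$. $\blacksquare$

\begin{proposition}\label{stable}
Every solution $u\in\Po$ of $(P_{a,q})$ is asymptotically stable.
\end{proposition}

\noindent\textbf{Proof.} Let $(\gamma,\varphi)$ be any eigenpair of \eqref{lin}. Testing $(P_{a,q})$ with $\varphi^{2}/u$ gives
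\[
\int_{\Omega}au^{q-1}\varphi^{2}=\int_{\Omega}\nabla u\cdot\nabla\frac{\varphi^{2}}{u}=\int_{\Omega}|\nabla\varphi|^{2}-\int_{\Omega}u^{2}\Big|\nabla\frac{\varphi}{u}\Big|^{2}.
\]
Testing \eqref{lin} with $\varphi$, we then find
\[
\gamma\int_{\Omega}\varphi^{2}=(1-q)\int_{\Omega}|\nabla\varphi|^{2}+q\int_{\Omega}u^{2}\Big|\nabla\frac{\varphi}{u}\Big|^{2}.
\]
Since $\varphi\not\equiv0$ and $u$ is not constant, $\varphi$ and $\varphi/u$ cannot both be constant. Hence $\gamma>0$. $\blacksquare$

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Write $\mu:=\mu_{1}(a)$. The weight $\mu a$ satisfies $(H_0)$ and $\mu_{1}(\mu a)=1$, and it has the same $\phi_{1}$, $\omega$ and $t_{\ast}$ as $a$. For $q_{0}<q<1$, let $v_{q}\in\Po$ be the solution of $(P_{\mu a,q})$ given by Proposition \ref{exist}. Then $u_{q}:=\mu^{-1/(1-q)}v_{q}$ solves $(P_{a,q})$. It is the only solution in $\Po$ by Proposition \ref{unique}, and it is asymptotically stable by Proposition \ref{stable}.

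The inequalities $\underline{u}\leq v_{q}\leq\overline{u}$, raised to the power $1-q$, are \eqref{bounds}. The convergence $v_{q}\to t_{\ast}\phi_{1}$ is \eqref{limit}. Finally, $\mu^{-1/(1-q)}$ tends to $1$, $0$ or $\infty$ according as $\mu=1$, $\mu>1$ or $\mu<1$. Since $t_{\ast}\phi_{1}\geq t_\ast m>0$, assertions (i)--(iii) follow. $\blacksquare$

\begin{remark}
For $q_0<q<1$, the solution $u=u_{q}$ is unique even among solutions $v$ that are only assumed positive in $\Omega$. Following \cite{KRUmin}, take $\delta>0$ and integrate \eqref{square} with $(v+\delta,u)$ in place of $(u,v)$:
\[
(1-q)\int_{\Omega}|\nabla v|^{2}+(1+q)\int_{\Omega}|\nabla u|^{2}\geq2\int_{\Omega}au^{1+q}\Big(\frac{v}{v+\delta}\Big)^{q}.
\]
As $\delta\to0^{+}$, the right-hand side tends to $2\int_{\Omega}|\nabla u|^{2}$ by dominated convergence. Hence $\int_{\Omega}|\nabla u|^{2}\leq\int_{\Omega}|\nabla v|^{2}$. Given this inequality, the proof of Proposition \ref{unique} needs only $u\in\Po$ and $v\geq0$, so $v=u$.
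\end{remark}

\end{document}
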